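\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\noindent
{\bf\large Singularity dominated strong fluctuations from one-dimensional
integrals}

\begin{quote}\small
Negative moments of the characteristic polynomial in the circular and Jacobi
$\beta$-ensembles can diverge as the argument nears the spectrum. Forrester
and Keating determined the rate using Jack polynomial hypergeometric
functions. We give a short elementary proof. By ordering the eigenvalues and
making one linear change of variables, each moment is shown to lie between
constant multiples of a product of $N$ one-dimensional integrals. The
exponents and the logarithmic corrections are then read off, for every $N$,
every $\beta>0$ and every negative power.
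\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
Negative moments of a characteristic polynomial, taken at a point close to
the spectrum, measure how often several eigenvalues crowd around that point.
Two standard settings are the circular ensemble C$\beta$E$_N$, with density
proportional to
\begin{equation}\label{cbe}
\prod_{1\le l<j\le N}|e^{i\theta_j}-e^{i\theta_l}|^\beta,
\qquad -\pi\le\theta_l<\pi,
\end{equation}
and the Jacobi ensemble J$\beta$E$_N$, with density proportional to
\begin{equation}\label{jbe}
\prod_{l=1}^N x_l^a(1-x_l)^b\prod_{1\le l<j\le N}|x_j-x_l|^\beta,
\qquad 0<x_l<1.
\end{equation}
Here $\beta>0$ and $a,b>-1$. For real $k>0$ (in the literature $k=-2\mu$)
the averages in question are
\begin{align}
A_{\rm C}&=\Big\langle\prod_{l=1}^N|z-e^{i\theta_l}|^{-k}
\Big\rangle_{{\rm C}\beta{\rm E}_N},
&&|z|<1,\qquad \epsilon:=1-|z|,\label{AC}\\
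A_{\rm J}&=x^{kN}\Big\langle\prod_{l=1}^N|x-x_l|^{-k}
\Big\rangle_{{\rm J}\beta{\rm E}_N},
&&x>1,\qquad \epsilon:=1-1/x.\label{AJ}
\end{align}

By weighing clusters of different sizes against one another, Berry and
Keating \cite{BK} predicted that for $k\ge1$ and $N$ large enough,
$A_{\rm C}$ grows like $\epsilon^{-\delta}$ as $\epsilon\to0$, where
\begin{equation}\label{delta}
\delta=j\Big(k-1-\frac{\beta}{2}(j-1)\Big),\qquad
j=\Big\lfloor\frac{k-1}{\beta}\Big\rfloor+1,
\end{equation}
with an additional logarithm when $(k-1)/\beta$ is an integer. Fyodorov and
Keating \cite{FyK} confirmed the analogous prediction for integer moments in
the Gaussian orthogonal ensemble. For general $\beta$ and $k$, two-sided
bounds on both (\ref{AC}) and (\ref{AJ}) were proved by Forrester and Keating
\cite[Corollary 1]{FK}. They used the Jack polynomial extensions of the
Selberg and Morris integrals to express the averages as multivariable
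hypergeometric functions, and then applied Yan's estimates \cite{Ya} for those
functions.

Forrester and Rains \cite{FR} returned to the Jacobi case by way of a Fuchsian
matrix differential equation. They computed its connection matrix by rescaling
a subset of the integration variables and evaluating the resulting Selberg and
Dotsenko--Fateev integrals, and reached the logarithmic cases as limits of the
generic ones. This yields more than the order of growth, namely the leading
coefficient and a series expansion. They also pointed out that $b$ must be
replaced by $b-1$ in the Jacobi formulas printed in \cite{FK}.

Our purpose is to prove the theorem of Forrester and Keating, with this
correction, using only elementary inequalities. It is stated as Theorem
\ref{main} below, and follows from the single estimate
\begin{equation}\label{key}
A\approx\prod_{j=1}^N\int_0^1
\frac{y^{\,b+\beta(j-1)}(1-y)^a}{(\epsilon+y)^k}\,dy .
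\end{equation}
Here $A$ is either average, and {\em we set $a=b=0$ in the circular case}.
As in \cite{FK}, $N$ is fixed. We write $F\lesssim G$ if $F\le CG$ for all
$0<\epsilon\le1$, with $C$ depending only on $N,\beta,a,b,k$, and
$F\approx G$ if $F\lesssim G\lesssim F$.

The idea is that each difference $|y_j-y_l|$ in the integrand can be replaced
by $\max(y_j,y_l)$, at the cost of a bounded factor in the integral. The
integrand then factorizes once the variables are ordered. There is no need to
identify a dominant cluster or to evaluate a multiple integral, and the
logarithmic cases need no separate argument. Bounding a product of differences
above by monomials is a familiar test of convergence (see e.g.~\cite{BR}),
and we claim no novelty for it. What makes it sufficient here is the matching
lower bound of Proposition \ref{p2}. The replacement is justified in Section 2
and applied to the two ensembles in Section 3. In Section 4 we read off the
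exponents, including those for the classical groups.

\section{Multiple integrals based on the pairwise maximum}
\subsection{Definitions}
For $r>0$ and an integrable weight $w\ge0$ on $(0,r)$, put
\begin{align*}
Z_r&=\int_{(0,r)^N}\prod_{j=1}^Nw(y_j)\prod_{l<j}|y_j-y_l|^\beta\,dy,\\
Y_r&=\int_{(0,r)^N}\prod_{j=1}^Nw(y_j)\prod_{l<j}\max(y_j,y_l)^\beta\,dy,\\
P_r&=\prod_{j=1}^N\int_0^r y^{\beta(j-1)}w(y)\,dy .
\end{align*}
Clearly $Z_r\le Y_r$. The integrands of $Z_r$ and $Y_r$ are symmetric, so each
of these integrals is $N!$ times the corresponding integral over
$$
W=\{0<y_1<\dots<y_N<r\}.
$$

\subsection{Integral inequalities}
\begin{prop}\label{p1}
We have $P_r\le Y_r\le N!\,P_r$.
\end{prop}

\begin{proof}
Throughout the cube $(0,r)^N$,
$$
\prod_{l<j}\max(y_j,y_l)\ge\prod_{l<j}y_j=\prod_{j=1}^Ny_j^{\,j-1},
$$
which gives $Y_r\ge P_r$. On $W$ equality holds, so
$$
Y_r=N!\int_W\prod_{j=1}^Ny_j^{\beta(j-1)}w(y_j)\,dy\le N!\,P_r. \qedhere
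$$
\end{proof}

\begin{prop}\label{p2}
Suppose that for some $c>0$
\begin{equation}\label{hyp}
w(ty)\ge c\,w(y)\qquad(0<y<r,\quad 1/N\le t\le1).
\end{equation}
Then $Z_r\ge c^N\,N!\,N^{-N-\beta N(N-1)/2}\;Y_r$.
\end{prop}

\begin{proof}
We spread the ordered points apart by the substitution
$$
u_j=\frac{j}{N}\,y_j\qquad(j=1,\dots,N).
$$
This maps $W$ injectively into itself, with Jacobian $N!/N^N$. For $y\in W$
we have $w(u_j)\ge c\,w(y_j)$ and, when $l<j$,
$$
u_j-u_l=\frac{jy_j-ly_l}{N}\ge\frac{y_j}{N}=\frac{\max(y_j,y_l)}{N}.
$$
Keeping only the image of $W$ in the integral over $W$ therefore gives
$$
\frac{Z_r}{N!}\ge\frac{N!}{N^N}\int_W\prod_{j=1}^Nw(u_j)
\prod_{l<j}(u_j-u_l)^\beta\,dy
\ge\frac{N!}{N^N}\,c^N\,N^{-\beta N(N-1)/2}\,\frac{Y_r}{N!}. \qedhere
$$
\end{proof}

\section{Random matrix averages as products of one-dimensional integrals}
From now on the weight is
\begin{equation}\label{w}
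w(y)=y^b(1-y)^a(\epsilon+y)^{-k},\qquad 0<y<1 .
\end{equation}
The normalizations of (\ref{cbe}) and (\ref{jbe}) are positive constants
independent of $\epsilon$, so they can be ignored. We first check that both
averages satisfy
\begin{equation}\label{sand}
Z_{1/2}\lesssim A\lesssim Y_1 .
\end{equation}

For the Jacobi average put $y_l=1-x_l$. Then
$1-x_l/x=\epsilon+y_l-\epsilon y_l$, which lies between $\max(\epsilon,y_l)$
and $\epsilon+y_l$. Hence $A_{\rm J}\approx Z_1$, and (\ref{sand}) follows
from $Z_{1/2}\le Z_1\le Y_1$.

For the circular average, rotation invariance lets us take $z=1-\epsilon$. Put
$y_l=|\theta_l|/\pi$. The triangle inequality and
$\epsilon\le|z-e^{i\theta}|$ give
$$
|z-e^{i\theta}|\le\epsilon+|1-e^{i\theta}|\le3\,|z-e^{i\theta}| .
$$
Since $2|t|\le|1-e^{i\pi t}|\le\pi|t|$ for $|t|\le1$, it follows that
$|z-e^{i\theta_l}|^{-k}\approx(\epsilon+y_l)^{-k}=w(y_l)$. Now
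$$
|e^{i\theta_j}-e^{i\theta_l}|\le2\pi\max(y_j,y_l),
$$
and summing over the $2^N$ choices of sign of the angles gives
$A_{\rm C}\lesssim Y_1$. If instead we keep only the region where every
$\theta_l\in(0,\pi/2)$, then
$|e^{i\theta_j}-e^{i\theta_l}|\ge2|y_j-y_l|$, and so
$A_{\rm C}\gtrsim Z_{1/2}$. This proves (\ref{sand}).

On $(0,1/2)$ the weight (\ref{w}) satisfies (\ref{hyp}) with
$c=N^{-|b|}2^{-|a|}$. Indeed $t^b\ge N^{-|b|}$, the ratio $(1-ty)/(1-y)$ lies
in $[1,2]$, and $(\epsilon+y)^{-k}$ is decreasing in $y$. As $c$ does not
depend on $\epsilon$, Propositions \ref{p1} and \ref{p2} extend (\ref{sand})
to
\begin{equation}\label{chain}
P_{1/2}\le Y_{1/2}\lesssim Z_{1/2}\lesssim A\lesssim Y_1\le N!\,P_1 .
\end{equation}
Only one-dimensional integrals appear at the two ends of this chain.

\section{Asymptotic forms}
For real $s$ and $0<\epsilon\le1$ define
$$
g_s(\epsilon)=
\begin{cases}
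\epsilon^{-s},&s>0,\\
1+\log(1/\epsilon),&s=0,\\
1,&s<0,
\end{cases}
$$
and introduce the thresholds
$$
k_j=b+1+\beta(j-1)\quad(j=1,\dots,N),\qquad k_{N+1}=\infty .
$$

\begin{prop}\label{p3}
For $j=1,\dots,N$, and for both $r=1/2$ and $r=1$,
$$
\int_0^r y^{\beta(j-1)}w(y)\,dy\approx g_{k-k_j}(\epsilon).
$$
\end{prop}

\begin{proof}
The integrand is $y^{k_j-1}(1-y)^a(\epsilon+y)^{-k}$, and $k_j>0$. On
$(0,1/2)$ we have $(1-y)^a\approx1$. Also $\epsilon+y\approx\epsilon$ for
$y<\epsilon/2$, and $\epsilon+y\approx y$ for $y>\epsilon/2$. With $s=k-k_j$,
the integral over $(0,1/2)$ is therefore
$$
\approx\epsilon^{-s}+\int_{\epsilon}^{1}y^{-s-1}\,dy\approx g_s(\epsilon).
$$
The interval $(1/2,1)$ contributes a bounded amount because $a>-1$, and this
is absorbed because $g_s\ge1$.
\end{proof}

\begin{thm}\label{main}
Let $N\ge1$, $\beta>0$ and $k>0$. Let $A$ be the Jacobi average (\ref{AJ})
with $a,b>-1$, or the circular average (\ref{AC}), in which case $b=0$. Then
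\begin{equation}\label{prod}
A\approx\prod_{j=1}^Ng_{k-k_j}(\epsilon).
\end{equation}
Explicitly, $A\approx1$ for $k<k_1$, while for $j=1,\dots,N$
\begin{align}
A&\approx\epsilon^{-\beta j(j-1)/2}\Big(1+\log\frac1\epsilon\Big)
&&\text{if }k=k_j,\label{log}\\
A&\approx\epsilon^{-j(k-b-1-\beta(j-1)/2)}
&&\text{if }k_j<k<k_{j+1}.\label{pow}
\end{align}
\end{thm}

\begin{proof}
By Proposition \ref{p3}, both ends of (\ref{chain}) are comparable to the
product in (\ref{prod}). This proves (\ref{prod}), and also (\ref{key}). If
$k_j\le k<k_{j+1}$, the power of $1/\epsilon$ in the product is
$$
\sum_{l=1}^j(k-k_l)=j\Big(k-b-1-\frac\beta2(j-1)\Big),
$$
which equals $\beta j(j-1)/2$ when $k=k_j$. A logarithm occurs exactly when
$k$ is one of the distinct numbers $k_1,\dots,k_N$, and then only once.
\end{proof}

With $b=0$ and $1\le k<1+\beta N$ we recover the exponent (\ref{delta}) and
its logarithmic corrections. Theorem \ref{main} covers every case of
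\cite[Corollary 1]{FK}, as corrected in \cite{FR}, together with the
remaining ranges $k<k_1$ and $k\ge k_N+\beta$. We have written
$1+\log(1/\epsilon)$ in place of $\log(1/\epsilon)$ so that (\ref{log})
remains true up to $\epsilon=1$. Points with $|z|>1$ are covered by the
identity $|z-e^{i\theta}|=|z|\,|1/\bar z-e^{i\theta}|$.

The need for the correction is visible at $N=1$, $a=b=0$. There the average of
$(x-x_1)^{-1}$ is $\log(1/\epsilon)$, so the first logarithm occurs at $k=b+1$
and not at $k=b+2$.

We finish with the classical groups under Haar measure. Here $Sp(N)$ consists
of $2N\times2N$ matrices, and $O^\pm$ denotes orthogonal matrices of
determinant $\pm1$. Apart from fixed eigenvalues at $\pm1$, the spectrum
consists of $n$ pairs $e^{\pm i\theta_l}$. By the Weyl integration formula
(see e.g.~\cite[Chapter 2]{Fo}), the variables $x_l=\cos^2(\theta_l/2)$ have
the $n$-point density (\ref{jbe}) with $\beta=2$ and the following parameters,
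where $p$ is the number of eigenvalues fixed at $+1$.
$$
\begin{array}{c|ccccc}
G&Sp(N)&O^+(2N)&O^-(2N)&O^+(2N+1)&O^-(2N+1)\\ \hline
n&N&N&N-1&N&N\\
a&1/2&-1/2&1/2&-1/2&1/2\\
b&1/2&-1/2&1/2&1/2&-1/2\\
p&0&0&1&1&0
\end{array}
$$

\begin{cor}\label{groups}
For each $G$ in the table and $k>0$, uniformly in $0<\eta\le1$,
$$
\Big\langle|\det((1+\eta)I-U)|^{-k}\Big\rangle_{U\in G}
\approx\eta^{-pk}\prod_{j=1}^ng_{k-(2j+b-1)}(\eta^2).
$$
\end{cor}

\begin{proof}
Put $z=1+\eta$ and $x=(z+1)^2/(4z)$, so that
$\epsilon=1-1/x=\eta^2/(2+\eta)^2\approx\eta^2$. Each pair of eigenvalues
contributes to the determinant the factor
$$
|z-e^{i\theta_l}|^2=(z+1)^2(1-x_l/x).
$$
A fixed eigenvalue $+1$ contributes $\eta$, and a fixed eigenvalue $-1$
contributes $2+\eta\approx1$. The average is thus
$\approx\eta^{-pk}A_{\rm J}$, and (\ref{prod}) applies with $n$ in place of
$N$. (If $n=0$, both $A_{\rm J}$ and the product are $1$.)
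\end{proof}

Corollary \ref{groups} differs from the formulas for the classical groups in
the arXiv version of \cite{FK} by the shift in $b$ already noted. For
$O^-(2N)$ it also differs in the value of $b$, and in that the fixed
eigenvalue contributes $\eta^{-k}$.

\end{document}
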